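\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[tm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Weighted volumes of positive Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An exact isotopy class of positive Lagrangians in an almost Calabi-Yau
manifold carries an $L^2$ Riemannian metric. Using geometric quantization,
Solomon and Yavetz showed that its path distance is non-degenerate on the
$\epsilon$-positive Lagrangians, provided the relative K\"ahler class is
proportional to a rational class. We give an elementary proof, which needs
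neither this condition nor compactness of the ambient manifold.

A test function on the ambient manifold can be integrated over each
Lagrangian against the real part of the holomorphic volume form. An
integration by parts shows that the resulting weighted volume is a Lipschitz
function of the Lagrangian. Bump functions give weighted volumes that
separate points.
\end{abstract}

\maketitle
\pagestyle{plain}
\tableofcontents

\section{Introduction}

Throughout, $(X,J,\omega,\Omega)$ is an almost Calabi-Yau manifold: a
K\"ahler manifold of complex dimension $n$, not necessarily compact, with a
holomorphic $n$-form $\Omega$ that has no zeros. All Lagrangian submanifolds
are embedded, compact, connected and without boundary. We call an oriented
Lagrangian $\Gamma$ \emph{positive} when $\re\Omega|_\Gamma$ is a positive
volume form. In that case we define a function $\tau_\Gamma:\Gamma\to\R$ by
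\[
\im\Omega|_\Gamma=\tau_\Gamma\,\re\Omega|_\Gamma ,
\]
and we call $\Gamma$ \emph{$\epsilon$-positive} when
$|\tau_\Gamma|<1/\epsilon$ everywhere.

Fix $\epsilon>0$ and an $\epsilon$-positive Lagrangian $\Gamma_*$. Write
$\OO$ for the set of Lagrangians reached from $\Gamma_*$ by Hamiltonian
isotopies through positive Lagrangians, and $\OO^\epsilon\subset\OO$ for the
set reached through $\epsilon$-positive ones. Since $\re\Omega$ is closed,
the number
\[
V=\int_\Gamma\re\Omega
\]
is the same for all $\Gamma\in\OO$. Tangent vectors to $\OO$ at $\Gamma$ are
functions $h\in C^\infty(\Gamma,\R)$ with $\int_\Gamma h\re\Omega=0$, as
recalled in Section~\ref{ss:paths}. Solomon~\cite{So13} introduced the
Riemannian metric $G$ on $\OO$ whose norm is
\[
\|h\|_G=\left(\int_\Gamma h^2\re\Omega\right)^{1/2}.
\]
For $\Gamma_0,\Gamma_1\in\OO^\epsilon$, let $\dist(\Gamma_0,\Gamma_1)$ be the
infimum of the $G$-lengths of the piecewise smooth paths in $\OO^\epsilon$
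that join them. In infinite dimensions such an infimum can vanish for
distinct endpoints. We show that here it does not.

\begin{tm}\label{tm:main}
The path distance $\dist$ induced by $G$ is a non-degenerate metric on
$\OO^\epsilon$.
\end{tm}

Solomon and Yavetz~\cite[Theorem~1.1]{SY26} proved this for compact $X$,
under the hypothesis that $[\omega]\in H^2(X,\Gamma_*;\R)$ lies on a line of
rational slope. Theorem~\ref{tm:main} contains their theorem and removes
both assumptions.

Our only tool is a family of real valued functions on $\OO$. For
$b\in C_c^\infty(X,\R)$, define the \emph{weighted volume}
\[
F_b:\OO\to\R,\qquad F_b(\Gamma)=\int_\Gamma b\re\Omega .
\]
Theorem~\ref{tm:main} will follow from two properties of these functions.

\begin{tm}\label{tm:bound}
For each $b\in C_c^\infty(X,\R)$ there is a constant $K_b>0$, determined by
$b$ and $(X,J,\omega,\Omega)$, such that
\[
|dF_b(h)|\le K_b\sqrt{(1+\epsilon^{-2})V}\;\|h\|_G
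\]
for all $\Gamma\in\OO^\epsilon$ and $h\in T_\Gamma\OO$.
\end{tm}

\begin{tm}\label{tm:sep}
If $\Gamma_0,\Gamma_1\in\OO$ are distinct, then
$F_b(\Gamma_0)\ne F_b(\Gamma_1)$ for some $b\in C_c^\infty(X,\R)$.
\end{tm}

\subsection{Context}
The plan of finding Lipschitz maps that separate points is taken
from~\cite{SY26}. So are the use of $\epsilon$-positivity together with the
Cauchy-Schwarz inequality, and the use of a bump function to tell two
Lagrangians apart. The maps of~\cite{SY26} pair a Lagrangian with holomorphic
sections of powers of a prequantum line bundle. This requires the rationality
hypothesis, a circle bundle over $\OO$, and an approximation theorem, based
on H\"ormander's estimates, to replace the bump function by a holomorphic
section. The observation of the present paper is that the bump function
itself already gives a Lipschitz map.

The reason is the identity $\omega\wedge\re\Omega=0$. Contracting it with
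Hamiltonian vector fields is a device due to Solomon, which also appears
in~\cite[Section~4]{So14} and~\cite[Lemma~2.2]{SY26}. Indeed, our
Proposition~\ref{pr:der} is a rearrangement of~\cite[Lemma~3.1]{So13}, used
there to prove homotopy invariance of a functional on Lagrangian paths. We
prove it directly. The second order operator appearing in it is, up to sign,
the middle degree operator of Tseng-Yau~\cite{TY12}, a symplectic counterpart
of Rumin's~\cite{Ru94}. For the parallel first variation formula on
Legendrian submanifolds, see~\cite[Section~1.2]{BGG03}.

Michor and Mumford~\cite{MM05} showed that the $L^2$ norm of the normal
velocity induces the zero distance on spaces of submanifolds. For stronger
metrics they bounded length from below using the volume swept out by a path;
see also~\cite[Section~7]{BHM11}. Our estimate is in the same spirit. The
difference is that $G$ controls only a primitive of the normal velocity, so a
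derivative must be moved onto the test function.

Other non-degeneracy results go through the construction of geodesics. This
is the case for Chen's theorem on the Mabuchi metric~\cite{Ch00}, for the
theorem of Solomon-Yuval on $O_n$-invariant positive Lagrangian spheres in
Milnor fibers~\cite{SoY17}, and for the theorem of Chu-Collins-Lee on almost
calibrated $(1,1)$-forms of hypercritical phase~\cite{CCL21}. Whether the
path distance on all of $\OO$ is non-degenerate is an open question, which we
do not settle; see Remark~\ref{rem:L2}.

\subsection{Outline}
Section~\ref{sec:der} computes $dF_b$ and deduces Theorem~\ref{tm:bound}.
Section~\ref{sec:pfs} proves Theorem~\ref{tm:sep} and then
Theorem~\ref{tm:main}. Beyond the definition of $T\OO$, we use only Cartan's
formula, Stokes' theorem and the Cauchy-Schwarz inequality.

\section{Derivative of weighted volume}\label{sec:der}

\subsection{Paths in \texorpdfstring{$\OO$}{O}}\label{ss:paths}
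We follow the conventions of~\cite[Section~2]{AS01}
and~\cite[Section~2]{So13}. A smooth path $\Gamma_t$ in $\OO$ is given by a
smooth family of embeddings $f_t:L\to X$ of a closed oriented $n$-manifold,
with $f_t(L)=\Gamma_t$ as oriented submanifolds. Put $v_t=\partial_tf_t$. For
a form $\alpha$ on $X$, write $i_{v_t}\alpha$ for the form
$\alpha(v_t,df_t(\cdot),\ldots,df_t(\cdot))$ on $L$. With this notation,
Cartan's formula reads
\[
\partial_tf_t^*\alpha=d\,i_{v_t}\alpha+i_{v_t}d\alpha .
\]
The tangent vector to the path is by definition the function $h_t$ on
$\Gamma_t$ with
\begin{equation}\label{eq:h}
i_{v_t}\omega=f_t^*dh_t,\qquad \int_{\Gamma_t}h_t\re\Omega=0 .
\end{equation}

\subsection{The derivative of \texorpdfstring{$F_b$}{Fb}}
Given $b\in C_c^\infty(X,\R)$, let $\xi$ be the vector field with
$i_\xi\omega=db$, and set
\[
\eta_b=i_\xi\re\Omega .
\]
This is a compactly supported $(n-1)$-form on $X$.

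\begin{pr}\label{pr:der}
Along any smooth path $\Gamma_t$ in $\OO$ with tangent vector $h_t$,
\[
\frac{d}{dt}F_b(\Gamma_t)=\int_{\Gamma_t}h_t\,d\eta_b .
\]
\end{pr}

\begin{proof}
The form $\omega\wedge\Omega$ has type $(n+1,1)$, so it vanishes. Taking the
real part and contracting with $\xi$ gives
\[
0=i_\xi(\omega\wedge\re\Omega)=db\wedge\re\Omega+\omega\wedge\eta_b .
\]
As $\re\Omega$ is closed, this says that
$d(b\re\Omega)=-\omega\wedge\eta_b$. By Cartan's formula and Stokes' theorem,
\[
\frac{d}{dt}F_b(\Gamma_t)=\int_L i_{v_t}d(b\re\Omega)
=-\int_L\big(i_{v_t}\omega\wedge f_t^*\eta_b
+f_t^*\omega\wedge i_{v_t}\eta_b\big).
\]
Here $f_t^*\omega=0$, because $\Gamma_t$ is Lagrangian. Using~\eqref{eq:h}
and Stokes' theorem once more, we obtain
\[
\frac{d}{dt}F_b(\Gamma_t)=-\int_{\Gamma_t}dh_t\wedge\eta_b
=\int_{\Gamma_t}h_t\,d\eta_b . \qedhere
\]
\end{proof}

The form $d\eta_b$ does not depend on the Lagrangian. The next lemma compares
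any such form with $\re\Omega$.

\begin{lm}\label{lm:compare}
Let $\sigma$ be a compactly supported real $n$-form on $X$. There is $K>0$
such that on every positive Lagrangian $\Gamma$, the function $u$ defined by
$\sigma|_\Gamma=u\re\Omega|_\Gamma$ satisfies
\[
u^2\le K^2(1+\tau_\Gamma^2).
\]
\end{lm}

\begin{proof}
A unitary frame $e=(e_1,\ldots,e_n)$ of $T_xX$ is a complex basis, so
$\Omega(e)\neq0$. The unitary frames at points of $\supp\sigma$ form a
compact set. Hence there is $K>0$ with $|\sigma(e)|\le K|\Omega(e)|$ for all
unitary frames $e$ of $X$. An orthonormal basis $e$ of $T_x\Gamma$ is a
unitary frame of $T_xX$, since $\omega$ vanishes on $T_x\Gamma$. Therefore
\[
u(x)^2=\frac{\sigma(e)^2}{(\re\Omega(e))^2}
\le K^2\frac{|\Omega(e)|^2}{(\re\Omega(e))^2}
=K^2\big(1+\tau_\Gamma(x)^2\big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:bound}]
Apply Lemma~\ref{lm:compare} to $\sigma=d\eta_b$, and call the constant
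$K_b$. For $\Gamma\in\OO$ and $h\in T_\Gamma\OO$, Proposition~\ref{pr:der}
and the Cauchy-Schwarz inequality for the positive measure
$\re\Omega|_\Gamma$ give
\begin{equation}\label{eq:CS}
|dF_b(h)|=\left|\int_\Gamma hu\re\Omega\right|
\le K_b\left(\int_\Gamma(1+\tau_\Gamma^2)\re\Omega\right)^{1/2}\|h\|_G .
\end{equation}
If $\Gamma\in\OO^\epsilon$, the last integral is at most
$(1+\epsilon^{-2})V$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:pfs}

\subsection{Weighted volumes separate positive Lagrangians}
\begin{proof}[Proof of Theorem~\ref{tm:sep}]
The orientation of a positive Lagrangian is determined by $\re\Omega$, so
$\Gamma_0$ and $\Gamma_1$ differ as sets. After exchanging them if necessary,
pick $p\in\Gamma_0\setminus\Gamma_1$. Since $\Gamma_1$ is compact, there is
$b\in C_c^\infty(X,\R)$ with $b\ge0$, $b(p)>0$ and $b|_{\Gamma_1}=0$. Then
$F_b(\Gamma_1)=0$, while $F_b(\Gamma_0)>0$ by positivity of $\Gamma_0$.
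\end{proof}

\subsection{Positivity of the distance}
\begin{proof}[Proof of Theorem~\ref{tm:main}]
By definition, any two points of $\OO^\epsilon$ are joined by a piecewise
smooth path, so $\dist$ is finite. Symmetry and the triangle inequality
follow by reversing and concatenating paths.

Now let $\Gamma_0\ne\Gamma_1$ in $\OO^\epsilon$. Choose $b$ as in
Theorem~\ref{tm:sep}, and put $C=K_b\sqrt{(1+\epsilon^{-2})V}$. Let
$(\Gamma_t)_{t\in[0,1]}$ be any piecewise smooth path in $\OO^\epsilon$ from
$\Gamma_0$ to $\Gamma_1$, with tangent vector $h_t$. By
Theorem~\ref{tm:bound},
\[
|F_b(\Gamma_1)-F_b(\Gamma_0)|\le\int_0^1|dF_b(h_t)|\,dt
\le C\int_0^1\|h_t\|_G\,dt .
\]
The last integral is the length of the path, and neither $b$ nor $C$ depends
on the path. Taking the infimum, we conclude that
\[
\dist(\Gamma_0,\Gamma_1)\ge\frac{|F_b(\Gamma_1)-F_b(\Gamma_0)|}{C}>0 .
\qedhere
\]
\end{proof}

\begin{rem}\label{rem:L2}
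Inequality~\eqref{eq:CS} holds on all of $\OO$, and $\epsilon$-positivity was
used only to bound
\[
E(\Gamma)=\int_\Gamma(1+\tau_\Gamma^2)\re\Omega .
\]
So the same proof, with $C=K_b\sqrt R$, shows that $G$ induces a
non-degenerate path metric on each path component of
$\{\Gamma\in\OO\,|\,E(\Gamma)<R\}$, for every $R>0$. If two distinct points
of $\OO$ can be joined by arbitrarily short paths, then the maximum of $E$
along these paths must tend to infinity. Our argument does not rule this out.
\end{rem}

\end{document}
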